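# Polynomial-Time and Exact Static Analyses for Livelock Freedom in CSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiding and recursion allow a CSP process to compute internally for ever. Ouaknine, Palikareva, Roscoe and Worrell gave two sufficient conditions for the absence of such livelocks, one for arbitrary processes and a sharper one for structurally finite-state processes. Both are computed in time exponential in the alphabet $\Sigma$. We replace the first, which we show to be NP-hard to check, by a strictly weaker condition that can be checked in polynomial time. We then give a single analysis for all of CSP that subsumes all three conditions and runs in time $|P|^2\,2^{O(|\Sigma|)}$. It is exact for processes without synchronisation, however the other operators are nested inside recursions. For these processes livelock freedom is EXPTIME-complete, and the exponential dependence on $|\Sigma|$ is unconditionally necessary.

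## 1. Introduction

A process livelocks if it can reach a state from which it performs internal actions for ever. In CSP the cause is either an unguarded recursion or the hiding of an infinite sequence of events. Renaming makes both harder to detect, since whether an event ends up hidden may depend on how often a recursion has been unfolded. The problem is undecidable, and even for finite-state processes a search of the state space is expensive.

Ouaknine, Palikareva, Roscoe and Worrell [1] developed a static approach. From the syntax of a process $P$ they compute a collection $\mathsf F(P)$ of pairs of *fair sets*. Their main theorem states that $P$ is livelock-free whenever $\mathsf F(P)\neq\emptyset$. For *structurally finite-state* processes they compute a sharper flag $\delta(P)$, and show that $\delta(P)=\mathrm{false}$ also suffices. Both computations are quadratic in the size of $P$ and exponential in that of the alphabet $\Sigma$.

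In this paper we define a predicate $\mathsf f$ and a collection $\Psi(P)$ of sets of events, and prove that for every process

$$\mathsf F(P)\ne\emptyset\ \Longrightarrow\ \mathsf f(P,\Sigma)\ \Longrightarrow\ \emptyset\notin\Psi(P)\ \Longrightarrow\ P\text{ is livelock-free}.$$

The first two implications are strict. The predicate $\mathsf f$ is computable in polynomial time (Theorem 5.5), whereas deciding $\mathsf F(P)\neq\emptyset$ is NP-hard. The collection $\Psi(P)$ is computable within the time bound of [1], and the last implication is an equivalence when $P$ uses no synchronisation (Theorem 4.6). Moreover, $\delta(P)=\mathrm{false}$ implies $\emptyset\notin\Psi(P)$ (Theorem 6.2). Thus $\Psi$ extends the sharper analysis of [1] to arbitrary recursion.

Our approach is operational, where that of [1] is metric. We spread a run over the unfolded syntax tree, and record at each node which events occur and which occur infinitely often. Three conditions then suffice to make such a labelled tree describe a real run, except that synchronising partners may disagree on the order and number of their events. The same trees show that, once a recursion is guarded, no fairness assumption on its variable is needed. Dropping that assumption gives the polynomial bound.

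One would like a single analysis that is fast, exact and at least as strong as both tests of [1]. Section 7 shows that this is impossible. Exactness needs time exponential in $|\Sigma|$ even without synchronisation, and is unattainable with it. Unless P = NP, no sound polynomial-time test subsumes $\delta$.

Fair sets, guard sets and the use of synchronisation to transfer fairness between operands all come from [1]. Later work by Conserva Filho, Oliveira, Sampaio and Cavalcanti [2, 3] builds livelock-free systems by a local analysis of the shortest recurring traces of their components. It uses different information, and we claim no inclusion in either direction.

Bozzelli [4] proved fairness properties decidable for process rewrite systems. These have recursion, sequencing and interleaving, but no relabelling operators. Since there are only finitely many composite relabellings, bare decidability of our synchronisation-free case is to be expected from her work. Our contribution there is the optimal bound, attained by an analysis that also handles synchronisation. Our algorithm uses the breakpoint idea of Miyano and Hayashi [5]. Our EXPTIME lower bound resembles those for recursive Boolean programs [6], with the set of hidden events acting as the store.

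## 2. CSP: Syntax and Conventions

Let $\Sigma$ be a finite set of events, not containing $\tau$ or $\checkmark$. With $a\in\Sigma$, $A\subseteq\Sigma$ and $R\subseteq\Sigma\times\Sigma$, terms are given by

$$P::=\mathit{STOP}\mid\mathit{SKIP}\mid a\to P\mid P\sqcap P\mid P\mathbin\Box P\mid P\parallel_A P\mid P\,;P\mid P\setminus A\mid P[R]\mid X\mid\mu X.P .$$

We read $\mathit{DIV}$ as $\mu X.X$. A *process* is a closed term, and its bound variables are taken to be distinct. It is *synchronisation-free* if each of its parallel operators is an interleaving $\parallel_\emptyset$. Renamings may be arbitrary relations, although our lower bounds use only total functions.

A *position* of $P$ is an occurrence of a subterm, and $|P|$ is the number of positions. We often name a position by its subterm. Positions of the form $\mu X.Q$ are *binders*. Running times refer to a random-access machine.

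## 3. Operational Semantics

### 3.1. Transitions and runs

We use the standard semantics [1, 7]. Its axioms are

$$(a\to P)\xrightarrow{a}P,\qquad \mathit{SKIP}\xrightarrow{\checkmark}\mathit{STOP},\qquad P_1\sqcap P_2\xrightarrow{\tau}P_i,\qquad \mu X.P\xrightarrow{\tau}[(\mu X.P)/X]P .$$

The other operators inherit the moves of their operands as follows.

- In $P_1\mathbin\Box P_2$, a $\tau$-move of an operand leaves the choice in place, and any other move resolves it.
- In $P_1\parallel_AP_2$, labels in $A\cup\{\checkmark\}$ are performed jointly and all others separately.
- $P_1;P_2$ follows $P_1$, except that a $\checkmark$ of $P_1$ becomes a $\tau$-move to $P_2$.
- $P\setminus A$ turns events of $A$ into $\tau$, and $P[R]$ turns an event $a$ into any $b$ with $a\mathrel Rb$. Other labels are unchanged.

Every process has finitely many transitions, and no transition follows a $\checkmark$. A *run* is a finite or infinite sequence of consecutive transitions. We write $\inf(\rho)$ for the set of events of $\Sigma$ that occur infinitely often in the run $\rho$. A process *livelocks* if it has an infinite run $\rho$ with $\inf(\rho)=\emptyset$, and is *livelock-free* otherwise.

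### 3.2. Paths through a term

The positions of a process form a graph. There is a *syntactic* edge from each position to each immediate subterm, and a *return* edge from each variable occurrence to its binder. Every sufficiently long path contains an edge leaving a binder.

Let $[u]$ be the process obtained from position $u$ by replacing each free variable by the process of its binder. A variable and its binder then have the same process. If $u$ is a binder with body $u'$, the only transition of $[u]$ is $[u]\xrightarrow\tau[u']$.

Each edge $e$ acts on sets $V\subseteq\Sigma$ by

$$e(V)=\begin{cases}V-A&\text{if $e$ leaves a position } Q\setminus A,\\ \{a: R(a)\subseteq V\}&\text{if $e$ leaves a position } Q[R],\\ V&\text{otherwise.}\end{cases}$$

For a path $\pi=e_1\cdots e_n$ put $\pi(V)=e_n(\cdots e_1(V)\cdots)$. These maps are monotone and preserve binary intersections.

The maps have the following meaning, by induction on $\pi$. Consider an event $b$ performed at the end of $\pi$ and relabelled on its way back to the start. If $b\in\pi(V)$, it can only arrive as an event of $V$. If $b\notin\pi(V)$, it can arrive as $\tau$ or as an event outside $V$.

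## 4. Profiles and Witnesses

A *profile* is a triple $(k,E,I)$ with *kind* $k\in\{\circ,\checkmark,\infty\}$ and $I\subseteq E\subseteq\Sigma$, where $I=\emptyset$ unless $k=\infty$. The profile of a run $\rho$ has kind $\infty$ if $\rho$ is infinite, $\checkmark$ if it ends in $\checkmark$, and $\circ$ otherwise. Its set $E$ consists of the events occurring in $\rho$, and $I=\inf(\rho)$.

We consider finite or infinite trees in which every node $v$ is labelled by a position and a profile $(k_v,E_v,I_v)$. The children of a node lie at successors of its position, and every node obeys one of the rules of Table 1. There, $E'\mathrel{\widehat R}E$ means that $E\subseteq R(E')$ and $E'\subseteq R^{-1}(E)$.

| Position | Children | Profile of the node |
|---|---|---|
| any | none | $(\circ,\emptyset,\emptyset)$ |
| $\mathit{SKIP}$ | none | $(\checkmark,\emptyset,\emptyset)$ |
| $a\to Q$ | $(k,E,I)$ | $(k,E\cup\{a\},I)$ |
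| $\sqcap$, $\Box$, $\mu X.Q$, $X$ | one child $(k,E,I)$, at any successor | $(k,E,I)$ |
| $Q_1;Q_2$ | $(k,E,I)$ at $Q_1$, with $k\ne\checkmark$ | $(k,E,I)$ |
| $Q_1;Q_2$ | $(\checkmark,E_1,\emptyset)$ at $Q_1$ and $(k,E_2,I)$ at $Q_2$ | $(k,E_1\cup E_2,I)$ |
| $Q_1\parallel_AQ_2$ | $(k_i,E_i,I_i)$ at $Q_i$, with $E_1\cap A=E_2\cap A$ and $I_1\cap A=I_2\cap A$ | $(k,E_1\cup E_2,I_1\cup I_2)$ |
| $Q\setminus A$ | $(k,E,I)$ | $(k,E-A,I-A)$ |
| $Q[R]$ | $(k,E',I')$ | $(k,E,I)$ with $E'\mathrel{\widehat R}E$ and $I'\mathrel{\widehat R}I$ |

*Table 1. Local rules. In the parallel rule, either $k_1=k_2=k=\checkmark$ or none of the three is $\checkmark$; and $k=\infty$ exactly when some $k_i=\infty$.*

Note that a node has kind $\infty$ exactly when one of its children does.

A non-leaf node at $a\to Q$ *emits* $a$. An event $b$ at a child *feeds* the event $a$ at its parent if $b\mathrel Ra$ (for a renaming), $b=a\notin A$ (for a hiding), or $b=a$ (otherwise). Feeding extends along downward paths, including empty ones, by composition. For a descendant $w$ of $v$, let $\pi_{vw}$ be the corresponding path of positions.

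**Lemma 4.1.** *In a tree obeying Table 1:*

1. *If $E_v\cap V=\emptyset$, then $E_w\cap\pi_{vw}(V)=\emptyset$ for every descendant $w$ of $v$. The same holds with $I$ in place of $E$.*
2. *Every $a\in I_v$ is fed by an event of $I_{v'}$ for some child $v'$. Every $a\in E_v$ is emitted by $v$ or fed by an event of $E_{v'}$ for some child $v'$.*

*Proof.* Inspect the rules, and for (1) use induction on the path. ∎

The local rules alone would let $\mu X.a\to X$ claim that it performs $b$, or that it performs $a$ only finitely often. We exclude such claims globally. Call a descendant $w$ *quiet for* $v$ if

$$E_w\cap\pi_{vw}(\Sigma-I_v)=\emptyset .$$

By Lemma 4.1(1), the descendants of such a node are also quiet for $v$.

**Definition 4.2.** A *witness* is a tree obeying Table 1 in which every node $v$ satisfies the following.

- **(W1)** If $k_v\neq\infty$, the subtree of $v$ is finite.
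- **(W2)** Every $a\in E_v$ has an *origin*: a node of the subtree of $v$ that emits an event feeding $a$ at $v$.
- **(W3)** All but finitely many descendants of $v$ are quiet for $v$.

Let $\Psi(P)$ be the set of all $I$ for which some witness has its root at $P$, with a profile of the form $(\infty,E,I)$.

Subtrees of witnesses are witnesses. The next three propositions are proved in Appendix A.

**Proposition 4.3.** *For every infinite run $\rho$ of $P$, we have $\inf(\rho)\in\Psi(P)$.*

**Proposition 4.4.** *If $P$ is synchronisation-free, every $I\in\Psi(P)$ equals $\inf(\rho)$ for some infinite run $\rho$ of $P$.*

**Proposition 4.5.** *$\Psi(P)$ can be computed in time $|P|^2\,2^{O(|\Sigma|)}$.*

Taking $I=\emptyset$ gives our first main result.

**Theorem 4.6.** *Let $P$ be any CSP process. If $\emptyset\notin\Psi(P)$, then $P$ is livelock-free. If $P$ is synchronisation-free, the converse also holds. The condition can be decided in time $|P|^2\,2^{O(|\Sigma|)}$.* ∎

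## 5. Static Livelock Analysis in Polynomial Time

We now look for an inexpensive way to rule out witnesses. The following example shows where $\mathsf F$, whose rules are recalled in Appendix B, asks for too much.

**Example 5.1.** Let $\Sigma=\{a,b\}$, $L=\mu Y.\,b\to Y$ and

$$P_1=\Big(\mu X.\ a\to\big((b\to\mathit{STOP})\parallel_{\{b\}}(X\sqcap L)\big)\Big)\setminus\{b\}.$$

The recursion is guarded by $a$, and $L$ is held back by synchronisation. The rules for $\mathsf F$ must assume one fair set for $X$. It has to contain the guard $a$ and avoid the hidden event $b$, so it is $\{a\}$. The parallel rule then needs $X\sqcap L$ to be fair in $\{a\}$ or in $\{b\}$. The first fails for $L$ and the second for $X$, so $\mathsf F(P_1)=\emptyset$. Yet the second failure is harmless, since guardedness already controls $X$.

### 5.1. Guardedness

The predicate $\mathsf g(u,V)$ guarantees that $u$ performs an event of $V$ before terminating. Below, $e$ is the edge from a unary operator to its operand.

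$$\begin{aligned}
\mathsf g(\mathit{STOP},V)&=\mathrm{true},\qquad \mathsf g(\mathit{SKIP},V)=\mathsf g(X,V)=\mathrm{false},\\
\mathsf g(a\to Q,V)&=(a\in V)\vee\mathsf g(Q,V),\\
\mathsf g(Q_1\oplus Q_2,V)&=\mathsf g(Q_1,V)\wedge\mathsf g(Q_2,V)&&\text{for }\oplus\in\{\sqcap,\Box\},\\
\mathsf g(Q_1\oplus Q_2,V)&=\mathsf g(Q_1,V)\vee\mathsf g(Q_2,V)&&\text{for }\oplus\in\{;\,,\parallel_A\},\\
\mathsf g(u,V)&=\mathsf g(Q,e(V))&&\text{for $u$ one of } Q\setminus A,\ Q[R],\ \mu X.Q .
\end{aligned}$$

For a position $w$ inside the subterm $u$, define

$$V\langle u,w\rangle=\bigcap\{\pi(V):\pi\text{ is a path from $u$ to $w$ that stays inside $u$}\}.$$

A variable occurrence $o$ is *$V$-guarded in $u$* if the syntactic path from $u$ to $o$ contains a *guard edge*. This is either

- the edge leaving a position $w=a\to Q$ with $a\in V\langle u,w\rangle$, or
- the edge from a position $w=Q_1;Q_2$ to $Q_2$, where $\mathsf g(Q_1,V\langle u,w\rangle)$ holds.

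### 5.2. Fairness

The predicate $\mathsf f$ places no condition on variables:

$$\begin{aligned}
\mathsf f(\mathit{STOP},V)&=\mathsf f(\mathit{SKIP},V)=\mathsf f(X,V)=\mathrm{true},\\
\mathsf f(u,V)&=\mathsf f(Q,e(V))\qquad\text{for $u$ one of } a\to Q,\ Q\setminus A,\ Q[R],\\
\mathsf f(Q_1\oplus Q_2,V)&=\mathsf f(Q_1,V)\wedge\mathsf f(Q_2,V)\qquad\text{for }\oplus\in\{\sqcap,\Box,;\},\\
\mathsf f(Q_1\parallel_AQ_2,V)&=\big(\mathsf f(Q_1,V)\wedge(\mathsf f(Q_2,V)\vee\mathsf f(Q_2,A))\big)\vee\big(\mathsf f(Q_1,A)\wedge\mathsf f(Q_2,V)\big),\\
\mathsf f(u,V)&=\mathsf f(Q,V\langle u,u\rangle)\wedge(\text{all occurrences of $X$ are $V$-guarded in $u$})\qquad\text{for }u=\mu X.Q .
\end{aligned}$$

All the notions of this section are monotone in $V$. The next three propositions are proved in Appendix B.

**Proposition 5.2.** *If $\mathsf f(P,V)$ holds for a process $P$, then every $I\in\Psi(P)$ meets $V$.*

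**Proposition 5.3.** *If $(U,V)\in\mathsf F(P)$, then $\mathsf f(P,V)$ holds.*

**Proposition 5.4.** *$\mathsf f(P,V)$ can be evaluated in time polynomial in $|P|$ and $|\Sigma|$. In contrast, deciding whether $\mathsf F(P)\ne\emptyset$ is NP-hard.*

**Theorem 5.5.** *Let $P$ be any CSP process. If $\mathsf f(P,\Sigma)$ holds, then $\emptyset\notin\Psi(P)$, and so $P$ is livelock-free. This hypothesis can be checked in polynomial time and is strictly weaker than $\mathsf F(P)\neq\emptyset$.*

*Proof.* Combine Propositions 5.2–5.4, monotonicity and Theorem 4.6. For strictness, the process $P_1$ of Example 5.1 satisfies $\mathsf f(P_1,\Sigma)$: its recursion is $\{a\}$-guarded, and both $\mathsf f(b\to\mathit{STOP},\{a\})$ and $\mathsf f(X\sqcap L,\{b\})$ hold. ∎

**Example 5.6.** Let $S$ swap $a$ and $b$, and let $P_2=(\mu X.\,a\to X[S])\setminus\{a\}$. The recursion alternates $a$ and $b$, so $P_2$ is livelock-free. Theorem 4.6 gives $\emptyset\notin\Psi(P_2)$. However, $\{b\}\langle u,u\rangle=\emptyset$ at the binder $u$, so $\mathsf f(P_2,\Sigma)$ fails.

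## 6. Structurally Finite-State Processes

We recall the definitions of [1, Section 6]. *Sequential* terms are built from $\mathit{STOP}$, $\mathit{SKIP}$ and variables by prefixing, choice and recursion, and by forming $Q;Q'$, $Q\setminus A$ and $Q[R]$ with $Q$ closed. *Structurally finite-state* processes are built from closed sequential terms by all the operators other than recursion.

To such a process, [1] assigns a flag $\delta(P)$ and a collection $\Phi(P)$ of pairs $(F,C)$. Here $F$ lists events that occur infinitely often and $C$ lists events that do not. The rules are recalled in Appendix C, where we prove the following.

**Proposition 6.1.** *Let $P$ be structurally finite-state with $\delta(P)=\mathrm{false}$. For every $I\in\Psi(P)$ there is $(F,C)\in\Phi(P)$ with $\emptyset\neq F\subseteq I$ and $C\cap I=\emptyset$.*

**Theorem 6.2.** *If $\mathsf F(P)\neq\emptyset$, or if $P$ is structurally finite-state and $\delta(P)=\mathrm{false}$, then $\emptyset\notin\Psi(P)$.*

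*Proof.* Apply Theorem 5.5 and Proposition 6.1. ∎

The finer reasoning of $\Phi$ thereby becomes available under recursion. For instance, the case study in [1] gives an abstraction $Q$ of the Alternating Bit Protocol with $\delta(Q)=\mathrm{false}$ and $\mathsf F(Q)=\emptyset$. Neither test of [1] accepts the server $\mu X.\,a\to(X\parallel_\emptyset Q)$.

Our analysis does accept it. In a witness whose root has kind $\infty$ and $I=\emptyset$, (W3) allows only finitely many emissions of the guard $a$. Some node at $Q$ must then have kind $\infty$ and $I=\emptyset$, contrary to Proposition 6.1.

## 7. Lower Bounds

The results of this section are proved in Appendix D. The first shows that the exponential factor in Theorem 4.6 is optimal up to the constant in the exponent.

**Theorem 7.1.** *Livelock freedom of synchronisation-free processes is EXPTIME-complete. Moreover, there is $\varepsilon>0$ such that no algorithm decides it in time $|P|^{O(1)}2^{\varepsilon|\Sigma|}$. Both lower bounds hold for processes with no parallel operator, a single hiding, and only permutations as renamings.*

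Next, Theorem 5.5 cannot be extended to cover $\delta$, and the exactness in Theorem 4.6 cannot be extended to structurally finite-state processes within the same time bound.

**Theorem 7.2.** *Suppose that P ≠ NP.*

1. *No polynomial-time test that accepts only livelock-free processes accepts every structurally finite-state $P$ with $\delta(P)=\mathrm{false}$.*
2. *Livelock freedom of structurally finite-state processes over a two-event alphabet is not decidable in polynomial time.*

Finally, we record a form of the folklore undecidability result.

**Proposition 7.3.** *Livelock freedom is undecidable for processes built from prefixing, either choice operator, recursion and parallel composition alone.*

So among the fragments obtained by selecting operators, and containing prefixing, choice and recursion, the synchronisation-free one is the largest on which any analysis can be exact.

## 8. Future Work

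We have not implemented either analysis. The algorithm for $\Psi$ is a pair of nested fixed points over tuples of sets of events, so a symbolic implementation in the manner of [1] seems natural. Since $\Psi$ ignores the order and number of synchronised events, it would also be useful to find classes of synchronising processes on which it remains exact.

## Appendix A. Proofs for Section 4

### Proof of Proposition 4.3

Fix a derivation of each transition of $\rho$. We build a tree in which each node $v$, at position $u$, carries a run $\rho_v$ of $[u]$ and is labelled with the profile of that run. The root carries $\rho$. If $\rho_v$ is empty or $u$ is $\mathit{SKIP}$, then $v$ is a leaf. Otherwise its children are as follows.

- At a prefix, an internal choice or a binder, the child carries $\rho_v$ without its first step. At a variable it carries $\rho_v$.
- At a hiding, a renaming, or a parallel or sequential composition, the children carry the projections of $\rho_v$ to the operands. The right child of a sequential composition is present only if the left operand terminates.
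- At an external choice, the child carries the projection to the operand that resolves the choice. If the choice is never resolved, all steps are $\tau$. We then take either operand, choosing one with an infinite projection if $\rho_v$ is infinite.

The rules of Table 1 hold. For renaming, the condition on $I$ follows from the pigeonhole principle.

If $\rho_v$ is finite, the runs of its children are no longer, and at a binder the child's run is shorter. Since every sufficiently long path leaves a binder, (W1) follows.

Similarly, the $n$th step of $\rho_v$ is derived from at most one step of each child. That step has index at most $n$, and less than $n$ at a binder. Hence each step of $\rho_v$ involves only finitely many descendants. Tracing an occurrence of $a$ downwards therefore ends at an origin of $a$, which proves (W2).

Only finitely many steps of $\rho_v$ perform events outside $I_v$, and together they involve finitely many descendants. If $w$ is not quiet for $v$, then $\rho_w$ performs an event of $\pi_{vw}(\Sigma-I_v)$. By Section 3.2, this step appears in $\rho_v$ as an event outside $I_v$. So $w$ is one of those finitely many descendants, which proves (W3). ∎

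### Proof of Proposition 4.4

Take a witness whose root $r$ has profile $(\infty,E,I)$. We choose how each emitted event is relabelled, then choose a schedule, and finally execute it.

*Relabelling.* Let $w$ emit $b$. A *route* for $w$ assigns a label in $\Sigma\cup\{\tau\}$ to $w$ and to each of its ancestors. It starts with $b$ at $w$ and changes at hidings and renamings as the semantics permits. Its *outcome* is the label at $r$.

Lemma 4.1(1) gives $b\notin\pi_{rw}(\Sigma-E)$, so $w$ has a route by Section 3.2. By (W3), all but finitely many emitting nodes have a route with outcome in $I\cup\{\tau\}$.

Let $a\in I$. By Lemma 4.1(2), at every depth there is a node $v$ with an event in $I_v\subseteq E_v$ that feeds $a$ at $r$. By (W2), there are therefore emitting nodes of arbitrarily large depth having a route with outcome $a$. Choose an infinite set of such nodes for each $a\in I$, with the sets pairwise disjoint, and give them these routes. Give every other emitting node a route, with outcome in $I\cup\{\tau\}$ whenever possible. The events that are outcomes infinitely often are then exactly those of $I$.

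*Scheduling.* The *actions* are the emitting nodes, the non-leaf nodes at internal choices and binders, and the two-child nodes at sequential compositions. Actions that do not emit have label $\tau$ at themselves and at all their ancestors. The witness has an infinite branch, so there are infinitely many actions.

Let the action $y$ be a proper descendant of the action $x$. We require $y$ to precede $x$ if $x$ is a sequential composition and $y$ is in its left subtree. Otherwise we require $x$ to precede $y$.

These constraints are acyclic, since a suitable left-to-right ordering of the tree satisfies them. Everything that must precede $y$, directly or indirectly, is an ancestor of $y$, or lies in the left subtree of a two-child sequential node on the path from $r$ to $y$. By (W1) there are finitely many such nodes. Hence the actions have an enumeration $x_1,x_2,\dots$ that meets all the constraints.

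*Execution.* Fix $n$. Let $\lambda_v$ list, in order, the labels at $v$ of those of $x_1,\dots,x_n$ that lie in the subtree of $v$. We claim that the process at $v$ has a run labelled $\lambda_v$. We claim further that it has a run labelled $\lambda_v\checkmark$ if $k_v=\checkmark$ and all actions of the subtree are among $x_1,\dots,x_n$.

The claim is immediate for leaves, and it passes from children to parents as follows.

- At a prefix, an internal choice or a binder, $v$ precedes all other actions of its subtree. So $\lambda_v$ is empty, or is the label of $v$ followed by the child's sequence.
- At a variable or an external choice, the process can perform every label sequence of the child. The same holds at a one-child sequential node for sequences without $\checkmark$.
- At a hiding or a renaming, the routes prescribe a permitted relabelling.
- At an interleaving, $\lambda_v$ is a shuffle of the children's sequences. If $k_v=\checkmark$, both children have kind $\checkmark$ and can terminate jointly once their actions are exhausted.
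- At a two-child sequential node $v$ that is not among $x_1,\dots,x_n$, only actions of the left child $v_1$ occur. If $v$ is among them, all actions below $v_1$ have occurred, and $\lambda_v=\lambda_{v_1}\tau\lambda_{v_2}$. The $\checkmark$ of $v_1$ supplies the $\tau$.

Induction on height proves the claim for nodes with finite subtrees. It is trivial for nodes of kind $\infty$ deeper than all of $x_1,\dots,x_n$. Descending induction on depth now proves it for $r$.

Thus $P$ can perform every finite prefix of the sequence of labels of $x_1,x_2,\dots$ at $r$. By König's lemma it has an infinite run $\rho$ with this label sequence, and $\inf(\rho)=I$. ∎

### Proof of Proposition 4.5

An *item* is a pair of a position and a profile. A *stage* is a finite tree that obeys Table 1 except at certain leaves, called *open*, and satisfies two conditions:

- every open leaf has kind $\infty$, differs from the root, and is quiet for the root;
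- every event in the set $E$ of the root has an origin in the stage.

Let $Z$ be the greatest set of items such that each member labels the root of a stage whose open leaves have labels in $Z$. We show that $Z$ consists exactly of the root labels of witnesses.

Given a witness with root $r$, choose an origin for each event of $E_r$. Take $d\ge1$ so large that these origins have depth less than $d$ and all nodes of depth $d$ are quiet for $r$. Declare the nodes of depth $d$ and kind $\infty$ open, and delete their descendants. By (W1) the result is finite, so it is a stage. Its open leaves were roots of witnesses. Hence all root labels of witnesses lie in $Z$.

Conversely, start from an item of $Z$ and repeatedly attach stages at open leaves. The resulting tree obeys Table 1. We check the three conditions at a non-open node $v$ of one of the stages.

For (W1), if $k_v\ne\infty$, then $v$ has no descendant of kind $\infty$. Its subtree therefore lies within its stage.

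For (W2), follow $a\in E_v$ downwards by Lemma 4.1(2). We reach either an origin or the root of another stage, and that stage supplies an origin.

For (W3), let $x$ be an open leaf below $v$ in the same stage, and let $y$ be an open leaf of the stage attached at $x$. Lemma 4.1(1) gives $\pi_{vx}(\Sigma-I_v)\subseteq\Sigma-I_x$. Since $y$ is quiet for $x$, it is quiet for $v$, and so are its descendants. Only finitely many descendants of $v$ lie outside the subtrees of these nodes $y$.

It remains to compute $Z$. Given a set $Z'$ of items, derive tuples $(u,p,V,O)$, with $(u,p)$ an item and $V,O\subseteq\Sigma$, by two rules.

- *Open.* Derive $(u,p,V,\emptyset)$ if $(u,p)\in Z'$, $p=(\infty,E,I)$ and $E\cap V=\emptyset$.
- *Step.* Take an instance of Table 1 with parent $(u,p)$ and children $(u_i,p_i)$, reached by edges $e_i$. From the tuples $(u_i,p_i,e_i(V),O_i)$ derive $(u,p,V,O)$, provided every event of $O$ is emitted by the parent or fed by an event of some $O_i$.

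By induction, $(u,p,V,O)$ is derivable exactly when there is a finite tree with root $(u,p)$, obeying Table 1 except at open leaves, with two properties. Every event of $O$ has an origin in it. Every open leaf $w$ has kind $\infty$, has its label in $Z'$, and satisfies $E_w\cap\pi(V)=\emptyset$ for the path $\pi$ from the root to $w$.

So an item $(u,p)$ with $p=(k,E,I)$ has a stage with open leaves in $Z'$ exactly when $(u,p,\Sigma-I,E)$ has a derivation ending in *Step*.

There are $|P|\,2^{O(|\Sigma|)}$ rule instances, so forward chaining finds all these items in time $|P|\,2^{O(|\Sigma|)}$. Start with all items and repeatedly discard those with no stage. This reaches $Z$ in at most $|P|\,2^{O(|\Sigma|)}$ rounds, and $\Psi(P)$ is read off from $Z$. ∎

## Appendix B. Proofs for Section 5

### Proof of Proposition 5.2

Fix a witness. First observe:

> (∗) If a node $v$ at position $u$ has kind $\checkmark$ and $\mathsf g(u,V)$ holds, then $E_v\cap V\ne\emptyset$.

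This follows by structural induction on $u$. No node at $\mathit{STOP}$ has kind $\checkmark$, and $\mathsf g$ is false at $\mathit{SKIP}$ and at variables. A sequential or parallel node of kind $\checkmark$ has two children of that kind. Hiding and renaming are covered by Lemma 4.1(1), and the remaining cases are immediate.

For a node $v$ at position $u$, define an *exit* to be a node of kind $\infty$ at a free variable occurrence of $u$, reached from $v$ by a path that stays inside $u$. We prove the following by structural induction on $u$.

> If $k_v=\infty$, $I_v\cap V=\emptyset$ and $\mathsf f(u,V)$ holds, then $v$ has an exit.

A process has no free variables, so this gives the proposition.

The cases $\mathit{STOP}$ and $\mathit{SKIP}$ cannot arise. At a variable, $v$ is its own exit. At a prefix, choice, sequential composition, hiding or renaming, apply the induction hypothesis to a child of kind $\infty$, using Lemma 4.1(1).

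Let $u=Q_1\parallel_AQ_2$. By symmetry, assume that $\mathsf f(Q_1,V)$ holds, together with $\mathsf f(Q_2,V)$ or $\mathsf f(Q_2,A)$. If the first child has kind $\infty$, apply the induction hypothesis to it. Otherwise $I_1=\emptyset$, the second child has kind $\infty$, and $I_2\cap A=I_1\cap A=\emptyset$. As $I_2\cap V=\emptyset$ too, the induction hypothesis applies to the second child.

Finally, let $u=\mu X.Q$, and suppose that $v$ has no exit. Let $v'$ be any node of kind $\infty$ at $u$ that is reached from $v$ by a path inside $u$. By Lemma 4.1(1), $I_{v'}$ is disjoint from $V\langle u,u\rangle$. The induction hypothesis therefore gives an exit for the child of $v'$, which is at $Q$. This exit must be at an occurrence of $X$, and its child is again a node of kind $\infty$ at $u$.

Starting from $v'=v$ and repeating, we obtain a branch that stays inside $u$ and returns to $u$ infinitely often through occurrences of $X$.

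A path can enter a subterm only along the syntactic edge to its root. Each round therefore traverses the whole syntactic path to its occurrence of $X$, including a guard edge. Let $w$ be the node at which that edge starts, and let $t$ be its position. Then $E_w$ meets $V\langle u,t\rangle$. For a prefix this is because $w$ emits the guard. For a sequential composition it follows from (∗), applied to the left child. Since

$$V\langle u,t\rangle\subseteq\pi_{vw}(V)\subseteq\pi_{vw}(\Sigma-I_v),$$

the node $w$ is not quiet for $v$. There is one such node in every round, which contradicts (W3). ∎

### The rules of [1]

The definition of $\mathsf F$ uses collections $\mathsf N_X$ and $\mathsf C_X$ of pairs of sets, and a collection $\mathsf G$ of sets. Write $\top$ for the collection of all pairs. If $X$ is not free in $t$, then $\mathsf N_X(t)=\mathsf C_X(t)=\top$. Otherwise, with $\mathsf K$ standing for either $\mathsf N_X$ or $\mathsf C_X$:

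- $\mathsf N_X(X)=\{(U,V):U\subseteq V\}$ and $\mathsf C_X(X)=\emptyset$.
- $\mathsf N_X(a\to t')=\mathsf N_X(t')$ and $\mathsf C_X(a\to t')=\mathsf C_X(t')\cup\{(U,V)\in\mathsf N_X(t'):a\in V\}$.
- $\mathsf K(t_1\oplus t_2)=\mathsf K(t_1)\cap\mathsf K(t_2)$ for binary operators, except that $\mathsf C_X(t_1;t_2)=\mathsf C_X(t_1)\cap\big(\mathsf C_X(t_2)\cup\{(U,V)\in\mathsf N_X(t_2):V\in\mathsf G(t_1)\}\big)$.
- For a hiding or renaming $t$ with operand $t'$, $(U,V)\in\mathsf K(t)$ if and only if $(U,V')\in\mathsf K(t')$ for some $V'\subseteq e(V)$.
- $(U,V)\in\mathsf K(\mu Y.t')$ if and only if there are $U'\supseteq U$ and $V'\subseteq V$ with $(U',V')\in\mathsf K(t')$ and $(V',V')\in\mathsf N_Y(t')$.

An immediate induction gives $\mathsf C_X(t)\subseteq\mathsf N_X(t)$. The rules for $\mathsf F$ are as follows.

- $\mathsf F(\mathit{STOP})=\mathsf F(\mathit{SKIP})=\top$, $\mathsf F(X)=\{(U,V):U\subseteq V\}$ and $\mathsf F(a\to t')=\mathsf F(t')$.
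- Choices and sequential composition take intersections. Hiding and renaming are treated as for $\mathsf K$.
- $\mathsf F(t_1\parallel_At_2)$ consists of $\mathsf F(t_1)\cap\mathsf F(t_2)$ and of the pairs $(U_1\cap U_2,V)$ with $(U_i,V)\in\mathsf F(t_i)$ and $(U_j,A)\in\mathsf F(t_j)$, where $\{i,j\}=\{1,2\}$.
- $(U,V)\in\mathsf F(\mu X.t')$ if and only if $(W,W)\in\mathsf C_X(t')\cap\mathsf F(t')$ for some $W\subseteq V$, where $U\subseteq W$ is also required if $\mu X.t'$ is open.

About $\mathsf G$ we need only the following consequences of its rules.

- $\mathsf G(\mathit{SKIP})=\mathsf G(X)=\emptyset$, $\mathsf G(a\to t')=\mathsf G(t')\cup\{V:a\in V\}$ and $\mathsf G(\mu X.t')=\mathsf G(t')$.
- Choices take intersections. For $;$ and $\parallel_A$ we have $\mathsf G(t_1\oplus t_2)\subseteq\mathsf G(t_1)\cup\mathsf G(t_2)$.
- For a hiding or renaming, $V\in\mathsf G(t)$ implies $V'\in\mathsf G(t')$ for some $V'\subseteq e(V)$.

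### Proof of Proposition 5.3

We prove four statements by structural induction on the position $t$.

- (a) If $V\in\mathsf G(t)$, then $\mathsf g(t,V)$ holds.
- (b) If $(U,V)\in\mathsf N_X(t)$, then $U\subseteq V\langle t,o\rangle$ for every free occurrence $o$ of $X$ in $t$.
- (c) If $(U,V)\in\mathsf C_X(t)$, then every free occurrence of $X$ in $t$ is $V$-guarded in $t$.
- (d) If $(U,V)\in\mathsf F(t)$, then $\mathsf f(t,V)$ holds.

Statement (a) follows clause by clause from monotonicity. So does (d) when $t$ is not a binder.

Suppose that $t$ is not a binder. Then $V\langle t,t\rangle=V$. Also $V\langle t,w\rangle=e(V)\langle t',w\rangle$ whenever $w$ lies in the operand $t'$ reached by $e$. This gives (b). It also gives (c), except in the two clauses of $\mathsf C_X$ that add pairs from $\mathsf N_X$. In those clauses $a\in V$ or $V\in\mathsf G(t_1)$, so the relevant edge leaving $t$ is itself a guard edge, by (a) in the second case.

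Now let $t=\mu Y.t'$. If $(W,W)\in\mathsf N_Y(t')$ and $W\subseteq V$, we claim that

$$W\subseteq V\langle t,t\rangle\qquad\text{and}\qquad W\langle t',w\rangle\subseteq V\langle t,w\rangle\ \text{ for all $w$ in $t'$}.\tag{1}$$

Indeed, a path from $t$ inside $t$ consists of rounds that return to $t$ through occurrences of $Y$, possibly followed by a final path inside $t'$. By (b) for $t'$, each round $\pi$ satisfies $W\subseteq\pi(W)$. Monotonicity gives (1).

Statements (b) and (c) for $t$ follow from those for $t'$, by (1) with $W=V'$.

For (d), take $W\subseteq V$ with $(W,W)\in\mathsf C_Y(t')\cap\mathsf F(t')$. Since $\mathsf C_Y(t')\subseteq\mathsf N_Y(t')$, (1) applies. By (d) for $t'$ we have $\mathsf f(t',W)$, and hence $\mathsf f(t',V\langle t,t\rangle)$. By (c) for $t'$ and (1), all occurrences of $Y$ are $V$-guarded in $t$. ∎

### Proof of Proposition 5.4

*The upper bound.* Edge maps preserve intersections. The sets $V\langle u,w\rangle$ are therefore the greatest solution of the constraints $S_u\subseteq V$ and $S_{w'}\subseteq e(S_w)$, for all edges $e:w\to w'$ inside $u$. Deleting offending events one at a time finds this solution in polynomial time. An evaluation of $\mathsf g$ is a single pass over a subterm, so guardedness is decidable in polynomial time too.

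In the evaluation of $\mathsf f(P,V)$, the argument passed to an operand is either a fixed function of the current argument or a synchronisation set. The argument at a position is thus determined by the last point above it, if any, at which a synchronisation set was passed. Each position receives at most $|P|$ arguments, and tabulating the results takes polynomial time.

*The lower bound.* Given a 3-CNF formula, let $\Sigma$ consist of the literals over its variables and three further events $g,h,z$. For a literal $\ell$, let $R_\ell$ send $\ell$ to $h$ and every other event to $g$. For each clause $c=\{\ell_1,\ell_2,\ell_3\}$ and each variable $x$, put

$$\begin{aligned}
L&=\mu Y.\,z\to Y,& K_c&=\mu Y.\,\ell_1\to\ell_2\to\ell_3\to Y,\\
M_x&=(X[R_x]\sqcap L)\parallel_\Sigma(X[R_{\bar x}]\sqcap L),& T_x&=\mathit{STOP}\parallel_{\Sigma-\{h\}}M_x .
\end{aligned}$$

Let $B$ be $g$ prefixed to the internal choice of all the $K_c$ and $T_x$, and let $P=(\mu X.B)\setminus\{z\}$. Then $\mathsf F(P)\ne\emptyset$ if and only if $(W,W)\in\mathsf C_X(B)\cap\mathsf F(B)$ for some $W$ not containing $z$.

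The rules give $(W,W)\in\mathsf C_X(B)$ whenever $g,h\in W$. They give $(W,W)\in\mathsf F(K_c)$ exactly when $W$ meets $c$. They also give $(U,V)\in\mathsf F(M_x)$ exactly when $z\in V$ and at least one of $R_x(U)$, $R_{\bar x}(U)$ is contained in $V$.

For $z\notin W$, it follows that $(W,W)\in\mathsf F(T_x)$ if and only if $(W,\Sigma-\{h\})\in\mathsf F(M_x)$. This says that $W$ does not contain both $x$ and $\bar x$. Hence $\mathsf F(P)\ne\emptyset$ exactly when a consistent set of literals meets every clause. ∎

## Appendix C. Proofs for Section 6

For sequential $P$, the flag $\delta(P)$ records whether $P$ livelocks. If it does not, $\Phi(P)$ consists of the pairs $(\inf(\rho),\Sigma-\inf(\rho))$ for the infinite runs $\rho$ of $P$.

For other processes, $\delta$ is the disjunction of the flags of the operands. In addition, $\delta(Q\setminus A)$ is true if some $(F,C)\in\Phi(Q)$ has $F\subseteq A$. The rules for $\Phi$ are as follows.

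- Prefixing, choice and sequential composition take the union of the operands' collections.
- $\Phi(Q\setminus A)=\{(F-A,\,C\cup A):(F,C)\in\Phi(Q)\}$.
- $\Phi(Q[R])$ consists of the pairs $(F,C)$ such that, for some $(F',C')\in\Phi(Q)$, we have $F'\subseteq R^{-1}(F)$, $F\subseteq R(F')$ and $C=\{b:R^{-1}(b)\subseteq C'\}$.
- $\Phi(Q_1\parallel_AQ_2)$ consists of the pairs $(F,C)$ of either operand with $F\cap A=\emptyset$, together with those pairs
$$\big(F_1\cup F_2,\ ((C_1\cup C_2)\cap A)\cup((C_1\cap C_2)-A)\big),\qquad(F_i,C_i)\in\Phi(Q_i),$$
whose two components are disjoint.

### Proof of Proposition 6.1

We use induction on $P$. A sequential process is synchronisation-free. By Proposition 4.4, $I=\inf(\rho)$ for some infinite run $\rho$, and $I\ne\emptyset$ because $\delta(P)=\mathrm{false}$. Take the pair $(I,\Sigma-I)$.

Otherwise, consider the root of a witness for $I$. The operands are closed and their flags are false, so the induction hypothesis applies to each child of kind $\infty$.

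*Prefixing, choice and sequential composition.* The child of kind $\infty$ has the same set $I$, and its pair serves.

*Hiding.* If $(F,C)$ serves for the child, take $(F-A,C\cup A)$. The first component is nonempty because $\delta(P)=\mathrm{false}$.

*Renaming.* Let $(F',C')$ serve for the child's set $I'$. Put $F=I\cap R(F')$ and define $C$ as in the rule. Every event of $F'\subseteq I'$ has an image in $I$, so $F'\subseteq R^{-1}(F)$ and $F\neq\emptyset$. Every event of $I$ has a preimage in $I'$, hence outside $C'$, so $C\cap I=\emptyset$.

*Parallel composition.* Suppose that only the first child has kind $\infty$, the other case being symmetric. Then $I=I_1$ and $I_1\cap A=I_2\cap A=\emptyset$, so the pair of that child serves.

If both children have kind $\infty$, combine their pairs into $(F,C)$ as in the rule. Clearly $\emptyset\ne F\subseteq I$. An event of $(C_1\cup C_2)\cap A$ lies in neither $I_1$ nor $I_2$, because these sets agree on $A$. An event of $C_1\cap C_2$ also lies in neither. So $C\cap I=\emptyset$. In particular $F\cap C=\emptyset$, and the pair belongs to $\Phi(P)$. ∎

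## Appendix D. Proofs for Section 7

### Proof of Theorem 7.1

Membership in EXPTIME follows from Theorem 4.6.

For the lower bounds, fix a deterministic one-tape machine $M$ running in exponential time, and an input of length $n$. Choose $m$ so that both $n$ and the running time are below $2^{m-1}$. Then $m$ can be taken polynomial in $n$, and $m=O(n)$ if $M$ runs in time $2^{O(n)}$.

Regard the tape as cyclic of length $2^m$. Let $T(t,p)\in\Gamma$ be the content of cell $p$ at time $t$, including the state if the head is there. With the usual normalisation, there are a fixed function $\Delta$ and a fixed symbol $\gamma_{\rm acc}$ such that

$$T(t+1,p)=\Delta\big(T(t,p-1),T(t,p),T(t,p+1)\big),$$

and $M$ accepts if and only if $T(2^m-1,0)=\gamma_{\rm acc}$.

*The construction.* Let $\Sigma$ consist of $\Gamma$ and of events $\mathsf t_i^b,\mathsf p_i^b$ for $0\le i<m$ and $b\in\{0,1\}$. The *code* $H(t,p,\gamma)$ is the set containing $\gamma$ and the $2m$ events that spell out the bits of $t$ and $p$. A chain of prefixes *passes* in a code if all its events belong to that code.

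Let $S_i$ swap $\mathsf t_j^0$ with $\mathsf t_j^1$ for every $j\le i$. For a term $Q'$, define $\mathit{Dec}_t(Q')$ to be the internal choice, over $i<m$, of

$$\mathsf t_0^0\to\cdots\to\mathsf t_{i-1}^0\to\mathsf t_i^1\to Q'[S_i].$$

In $H(t,p,\gamma)$, no branch passes if $t=0$. Otherwise exactly one branch passes, and its renaming takes the code to $H(t-1,p,\gamma)$. Define $\mathit{Dec}_p$ and $\mathit{Inc}_p$ in the same way, each with one extra branch for wrapping round modulo $2^m$.

Let $\mathit{Init}$ be a choice of prefix chains, each ending in $\mathit{SKIP}$, such that some chain passes in $H(t,p,\gamma)$ exactly when $t=0$ and $T(0,p)=\gamma$. One chain for each input cell and at most $m+1$ chains for the blank cells suffice.

Let $\mathit{Next}$ be the internal choice, over all $\alpha,\beta,\eta\in\Gamma$ and with $\gamma=\Delta(\alpha,\beta,\eta)$, of

$$\gamma\to\big(\mathit{Dec}_p(X[\gamma\leftrightarrow\alpha])\ ;\ X[\gamma\leftrightarrow\beta]\ ;\ \mathit{Inc}_p(X[\gamma\leftrightarrow\eta])\big).$$

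Finally, put

$$Q=\mu X.\big(\mathit{Init}\sqcap\mathit{Dec}_t(\mathit{Next})\big),\qquad H_0=H(2^m-1,0,\gamma_{\rm acc}),\qquad P=\big(\mu Y.(Q;Y)\big)\setminus H_0 .$$

The process $P$ is computable in polynomial time, and $|\Sigma|=4m+|\Gamma|$. Every renaming $S$ used is an involution of $\Sigma$ that maps codes to codes.

*Claim 1. $Q$ has a terminating run with all its events in $H(t,p,\gamma)$ if and only if $T(t,p)=\gamma$.*

Note that $Q[S]$ has a terminating run within $H$ exactly when $Q$ has one within $S(H)$. We use induction on $t$. For $t=0$, only $\mathit{Init}$ can pass. For $t>0$, such a run amounts to a triple with $\Delta(\alpha,\beta,\eta)=\gamma$, together with terminating runs of $Q$ within $H(t-1,p-1,\alpha)$, $H(t-1,p,\beta)$ and $H(t-1,p+1,\eta)$. The claim follows.

*Claim 2. No infinite run $\rho$ of $Q$ has $\inf(\rho)\subseteq H_0$.*

Otherwise, take a witness for $\inf(\rho)$, with root $r$, and an infinite branch of it. For each node $w$ on the branch, $H_w=\Sigma-\pi_{rw}(\Sigma-H_0)$ is a code. By (W3), $E_w\subseteq H_w$ from some point on. From then on, all prefix chains on the branch pass. The branch goes through $\mathit{Dec}_t$ infinitely often, and each of these later passages lowers the first component of the code. Nothing else changes that component, which is a contradiction.

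*Conclusion.* If $M$ accepts, Claim 1 gives a terminating run of $Q$ within $H_0$, and repeating it makes $P$ livelock.

Conversely, suppose that $P$ livelocks. By Claim 2, the run cannot remain in one copy of $Q$. It therefore contains infinitely many terminating runs of $Q$, all but finitely many of them within $H_0$. By Claim 1, $M$ accepts. Since EXPTIME is closed under complement, livelock freedom is EXPTIME-hard.

By the time hierarchy theorem [8] and the polynomial simulation of random-access machines by Turing machines, some $M$ running in time $2^{O(n)}$ accepts a language not decidable in time $O(2^n)$. For this machine $|\Sigma|=O(n)$. If $\varepsilon$ is small enough, an algorithm with running time $|P|^{O(1)}2^{\varepsilon|\Sigma|}$ would decide that language in time $n^{O(1)}2^{n/2}$, which is impossible. ∎

### Proof of Theorem 7.2

Let $\varphi$ be a CNF formula with nonempty clauses $c_1,\dots,c_m$ over the variables $x_1,\dots,x_n$.

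(1) Let $\Sigma$ be the set of literals. Let $D$ be the interleaving of the processes $(\mu Y.\,x_i\to Y)\sqcap(\mu Y.\,\bar x_i\to Y)$. Let $K_j$ be the internal choice of $\ell\to\mathit{SKIP}$ over $\ell\in c_j$, and put

$$K=\mu Y.\big(K_1;(K_2;\cdots(K_m;Y)\cdots)\big),\qquad P=(D\parallel_\Sigma K)\setminus\Sigma .$$

If $\varphi$ is satisfiable, $P$ livelocks by using only the literals of a satisfying assignment.

The flags of $D$ and $K$ are false, and all their pairs have the form $(F,\Sigma-F)$ with $F\neq\emptyset$. For $D$ the set $F$ is consistent, and for $K$ it meets every clause. The rule for $\parallel_\Sigma$ combines two such pairs only if they are equal. So if $\varphi$ is unsatisfiable, then $\Phi(D\parallel_\Sigma K)=\emptyset$ and $\delta(P)=\mathrm{false}$. A test as in (1) would therefore decide satisfiability.

(2) Let $\Sigma=\{0,1\}$. For a literal $\ell$ asserting $x_i=b$, let $B_\ell$ be a sequential composition of $n$ factors. The $i$th is $b\to\mathit{SKIP}$, and the others are $(0\to\mathit{SKIP})\sqcap(1\to\mathit{SKIP})$. Let $K_j$ be the internal choice of $B_\ell$ over $\ell\in c_j$. It can terminate after exactly those strings that encode assignments satisfying $c_j$. Hence the structurally finite-state process

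$$(K_1\parallel_\Sigma\cdots\parallel_\Sigma K_m)\,;\mathit{DIV}$$

livelocks if and only if $\varphi$ is satisfiable. ∎

### Proof of Proposition 7.3

Consider

$$C=\mu X.\Big(\big(\mathit{inc}\to(X\parallel_{\{\mathit{zero}\}}(\mathit{dec}\to\mu Y.\,\mathit{zero}\to Y))\big)\mathbin\Box(\mathit{zero}\to X)\Big).$$

Each $\mathit{inc}$ creates a component that can perform one $\mathit{dec}$, and that blocks $\mathit{zero}$ until it has done so. Thus $C$ has the traces of a counter with a zero test, and it is livelock-free.

Given a two-counter machine, interleave two copies of $C$ over disjoint alphabets. Synchronise them on all events with a process for the finite control, in which the halting state is $\mu X.X$. The result livelocks exactly when the machine halts, which is undecidable [9]. Replacing $\Box$ by $\sqcap$ throughout does not affect the argument. ∎
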